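\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{A classical proof of Lecomte's Hurewicz-type criteria in the plane.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pot}{\mathrm{pot}}
\newcommand{\Sig}[1]{{\bf\Sigma}^{0}_{#1}}
\newcommand{\Pii}[1]{{\bf\Pi}^{0}_{#1}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cW}{{\cal W}}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\square$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\maketitle

\noindent{\footnotesize{\bf Abstract.} We give a short proof, without effective
descriptive set theory, of Lecomte's characterization of the Borel subsets of a
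product of two Polish spaces that are not potentially transfinite differences of
open sets. It applies to all Borel sets, whereas the original theorem bounds their
potential complexity. The same method gives his partial uniformization theorem and
his test for potentially $G_\delta$ sets with countable sections.}\bigskip

This paper is about the criteria for potential complexity obtained by D.~Lecomte in
[Le2]. Our reference for descriptive set theory is [K]. We write $\check A$ for the
complement of $A$, and $[s]$ for the set of elements of $2^\omega$ extending a finite
word $s$. Concatenation is denoted by juxtaposition, and perfect spaces are nonempty.
The basic notions are the following; the first is due to A.~Louveau.\bigskip

\noindent{\bf Definitions.} {\it (a) Let $X$, $Y$ be Polish spaces and $\Gamma$ a
Wadge class. A Borel set $A\subseteq X\times Y$ is $\pot(\Gamma)$ if it belongs to
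$\Gamma$ for the product of some finer zero-dimensional Polish topologies on $X$
and $Y$.\smallskip

\noindent (b) Let $Z$, $T$ be zero-dimensional Polish spaces. Consider a continuous
open surjection $f$ between two nonempty clopen sets, one in $Z$ and the other in
$T$, in either order. The graph of $f$, viewed as a subset of $Z\times T$, is called
a {\rm sheet}.}\bigskip

Potential classes are invariants of Borel reducibility, so one wants concrete
obstructions to membership in them. The model is Hurewicz's theorem: a Borel set
fails to be $G_\delta$ exactly when it meets some Cantor set in a countable dense
subset of that Cantor set. In the plane, Lecomte's obstructions are made of sheets
instead of points. Here is the first case.\bigskip

\noindent{\bf Theorem.} {\it A Borel set $A\subseteq X\times Y$ is not
$\pot(\Pii1)$ if and only if there are perfect zero-dimensional Polish spaces $Z$,
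$T$, continuous injections $u:Z\to X$, $v:T\to Y$, and sheets
$G_n\subseteq(u\times v)^{-1}(A)$ such that
$\overline{\bigcup_nG_n}\setminus\bigcup_nG_n$ is a sheet disjoint from
$(u\times v)^{-1}(A)$.}\bigskip

The main result of [Le2], Th\'eor\`eme 2.3, is the version of this statement for all
levels of the difference hierarchy, under the assumption that $A$ is both
$\pot(\Sig3)$ and $\pot(\Pii3)$. We prove it without that assumption
(Theorem~\ref{main}). We also obtain the two other principal results of [Le2],
Th\'eor\`emes 1.13 and 2.11 (Corollary~\ref{lpo} and Theorem~\ref{gdelta}).\bigskip

The proof of Th\'eor\`eme 2.3 in [Le2] passes twice to Gandy--Harrington topologies.
It needs an effective form of the Baire property, and a definability lemma for
transfinite iterations of ${\it\Pi}^1_1$ operators. It also needs a uniformization
theorem, proved by two separate constructions, one of which is completed by an
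argument from [Le1]. The $G_\delta$ test has its own effective proof.

Later work replaces the sheets, which depend on $A$, by a fixed test. This is done in
[Le3] starting from the theorem of [Le2], in [Le4] for closed sets using the
${\mathbb G}_0$ dichotomy of [KST], and in [Le5] for all Wadge classes by effective
methods. The last two papers treat arbitrary Borel sets. But their maps $u$ and $v$
are not injective, and already for closed sets they cannot be made so. Injective
tests under acyclicity or local countability assumptions are studied in [Le-Z]. We
know of no earlier proof of the theorem of [Le2] other than the original one.\bigskip

Our proof is shorter because it chooses the topologies last. We first build
continuous maps from $2^\omega$ into $X$ and $Y$, with no attempt at injectivity
(Lemma~\ref{cantor}). We then push Baire category forward along these maps
(Lemma~\ref{push}). This produces $Z$ and $T$ as subsets of $X$ and $Y$, so that $u$
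and $v$ are inclusions. Finally, we uniformize on a parameter space rather than on a
$G_\delta$ subset of the product (Theorem~\ref{unif}), so the complexity of $A$ plays
no role. One proposition then serves for both the differences and the $G_\delta$
sets.\bigskip

Apart from Baire's theorem, we use only the following classical facts.\smallskip

\noindent (F1) Countably many Borel subsets of a Polish space are clopen in some finer
zero-dimensional Polish topology. Finer Polish topologies have the same Borel sets,
and countably many of them have a common Polish refinement
([K], 13.1, 13.3, 13.5, 15.2).\smallskip

\noindent (F2) Analytic sets have the Baire property. A Borel map between Polish
spaces has a continuous restriction to some dense $G_\delta$ set
([K], 21.6, 8.38).\smallskip

\noindent (F3) Two disjoint analytic sets are separated by a Borel set
([K], 14.7).\smallskip

\noindent (F4) A Borel set with countable vertical sections is a countable union of
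graphs of Borel maps with Borel domains ([K], 18.10). This is needed only for
Theorem~\ref{gdelta}.

\section{Category and partial uniformization.}

A continuous map between Polish spaces is {\it category-preserving} if preimages of
meager sets are meager. By Baire's theorem, this holds exactly when the image of every
nonempty open set is somewhere dense. Continuous open maps are examples. The first
lemma is a converse for two maps at once. It is a variant of the Kuratowski--Ulam
theorem for category-preserving maps in [Me-T], Appendix~A.

\begin{lem}\label{open}
Let $P$, $Z$, $T$ be Polish spaces, and let $p:P\to Z$ and $q:P\to T$ be
category-preserving. Then there are dense $G_\delta$ sets $P'\subseteq P$,
$Z'\subseteq Z$, $T'\subseteq T$ such that $p$ and $q$ restrict to open maps
$P'\to Z'$ and $P'\to T'$.
\end{lem}

\begin{proof}
Fix a countable base of $P$. For $W$ in this base, let $W^*$ be the interior of
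$\overline{p(W)}$. If $H$ is a dense $G_\delta$ subset of $P$, then
$p(W\cap H)\,\Delta\,W^*$ is meager. Indeed, $p(W)\setminus W^*$ is nowhere dense.
Moreover, the analytic set $p(W\cap H)$ is nonmeager in every nonempty open
$O\subseteq W^*$, since $W\cap p^{-1}(O)\cap H$ is nonmeager. So it is comeager in
$W^*$.

Put $P_0:=P$. Given a dense $G_\delta$ set $P_n$, choose a dense $G_\delta$ set
$Z_n\subseteq Z$ disjoint from all the sets $p(W\cap P_n)\,\Delta\,W^*$. Choose $T_n$
in the same way for $q$, and put $P_{n+1}:=P_n\cap p^{-1}(Z_n)\cap q^{-1}(T_n)$. Let
$P'$, $Z'$, $T'$ be the intersections of these three sequences.

Let $z\in Z'$. For every $n$, the fiber $p^{-1}(z)$ meets $W\cap P_n$ if and only if
$z\in W^*$. Comparing with $n=0$, we see that each $P_n$ is dense in this fiber. By
Baire's theorem in the fiber, so is $P'$. Hence $p(W\cap P')=W^*\cap Z'$, which is
open in $Z'$. The same argument applies to $q$.
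\end{proof}

The next result is a parametrized form of Th\'eor\`eme 1.13 of [Le2]. The idea of
distinguishing two cases, and of using a nowhere dense set to leave room in the second
one, comes from there. With the cases chosen as below, one construction handles both.

\begin{thm}\label{unif}
Let $P$, $Z$, $T$ be Polish spaces with $P\neq\emptyset$, and let $p:P\to Z$ and
$q:P\to T$ be category-preserving. Then there is a nonempty $G_\delta$ set
$Q\subseteq P$ such that $p:Q\to Z$ and $q:Q\to T$ are category-preserving and one of
them is injective.
\end{thm}

\begin{proof}
By Lemma~\ref{open} we may assume that $p$ and $q$ are open. Consider the following
statements.\smallskip

\noindent (I) There is a nonempty open $W_0\subseteq P$ such that, for every
$D\subseteq W_0$, if $p(D)$ is somewhere dense then so is $q(D)$.\smallskip

\noindent (II) Every nonempty open subset of $P$ contains a set $D$ with $p(D)$
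nowhere dense and $q(D)$ somewhere dense.\smallskip

\noindent The negation of (II) is (I) with $p$ and $q$ exchanged. So we may assume
that (I) or (II) holds. In case (II) put $W_0:=P$.

Fix a complete metric on $P$, and let $\cW_0:=\{W_0\}$. For each $W\in\cW_n$, choose
a maximal family of nonempty open sets of diameter at most $2^{-n}$, with closures
contained in $W$ and with pairwise disjoint images under $p$. Call them the children
of $W$, and let $\cW_{n+1}$ be the set of all children of members of $\cW_n$. Put
$$Q:=\bigcap_n\bigcup\cW_n.$$
The members of $\cW_n$ have disjoint images under $p$, so $p$ is injective on $Q$.
The sets $Q\cap W$, for $W\in\bigcup_n\cW_n$, form a base of $Q$.

Let $W\in\cW_m$. By maximality and the openness of $p$, for each $n\geq m$ the images
of the descendants of $W$ in $\cW_n$ cover a dense open subset of $p(W)$. A point $z$
lying in all these dense open sets determines a branch of descendants. This branch
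shrinks to a point of $Q\cap W$, whose image is $z$ by continuity. Thus $p(Q\cap W)$
is comeager in $p(W)$. In particular $Q\cap W\neq\emptyset$, and $p$ is
category-preserving on $Q$.

It remains to make each $q(Q\cap W)$ somewhere dense. In case (I) this is automatic.
In case (II) we prescribe some of the children of $W$. Take $D\subseteq W$ such that
$R:=\overline{p(D)}$ is nowhere dense and $q(D)$ is dense in a nonempty open set $V$.
Let $(V_k)$ be a base of nonempty open sets for $V$. We choose inductively open balls
$W^k\subseteq W\cap q^{-1}(V_k)$, small enough to be children of $W$, such that the
sets $F_k:=\overline{p(W^k)}$ are disjoint from each other and from $R$. At step $k$,
the open set
$$\big(W\cap q^{-1}(V_k)\big)\setminus p^{-1}(F_0\cup\dots\cup F_{k-1})$$
contains a point of $D$. Being nonempty, it also contains a point $w$ with
$p(w)\notin R$, and a small ball around $w$ will do. Now extend $(W^k)_k$ to a maximal
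family of children. Every $W^k$ meets $Q$, so $q(Q\cap W)$ is dense in $V$.
\end{proof}

We pass from parametrizations to graphs by the following remark.\smallskip

\noindent $(*)$ If $p:Q\to Z$ and $q:Q\to T$ are continuous and open, and $p$ is
injective, then $\{(p(w),q(w)):w\in Q\}$ is the graph of the continuous open
surjection $q\circ p^{-1}$ between the open sets $p(Q)$ and $q(Q)$.

\begin{cor}[{[Le2], Th\'eor\`eme 1.13}]\label{lpo}
Let $X$, $Y$ be Polish spaces, and let $A\subseteq X\times Y$ be a nonempty
$G_\delta$ set on which both projections are open maps. Then $A$ contains the graph,
in one direction or the other, of a continuous open surjection between two nonempty
$G_\delta$ sets, each dense in an open subset of its factor.
\end{cor}

\begin{proof}
Apply Theorem~\ref{unif} to the projections of $A$, then Lemma~\ref{open} to the
resulting set $Q$, and then $(*)$.
\end{proof}

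The next lemma replaces the Gandy--Harrington topology. It is a concrete form of the
familiar fact that a complete subalgebra of the Cohen algebra has a countable dense
subset.

\begin{lem}\label{push}
Let $X$ be a Polish space and $a:2^\omega\to X$ a continuous map with nowhere dense
fibers. Then there are a set $Z\subseteq X$, a perfect zero-dimensional Polish
topology on $Z$ finer than the induced one, and a dense $G_\delta$ set
$C\subseteq2^\omega$ such that $a$ restricts to a category-preserving map $C\to Z$.
\end{lem}

\begin{proof}
Call a Borel subset of $X$ {\it null} if its preimage under $a$ is meager. For
$s,t\in2^{<\omega}$, let $B_{s,t}$ be a Borel set whose preimage is comeager in $[s]$
and meager in $[t]$, if there is one, and let $B_{s,t}:=X$ otherwise. The preimage of
$B_s:=\bigcap_tB_{s,t}$ is comeager in $[s]$. If $F$ is any Borel set whose preimage
is comeager in $[s]$, then $B_s\setminus F$ is null. Otherwise the preimage of
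$B_s\setminus F$ would be comeager in some $[t]$. Then $F$ would be a candidate for
$B_{s,t}$, and the preimage of $B_s$ would be meager in $[t]$, a contradiction.

Give $X$ a finer zero-dimensional Polish topology in which every $B_s$ is open. The
union of the null open sets is null; let $Z$ be its complement. No nonempty open
subset of $Z$ is null. Points are null, so $Z$ is perfect.

Let $F\subseteq Z$ be closed and not null. Its preimage is comeager in some $[s]$.
The set $(B_s\cap Z)\setminus F$ is then null and open in $Z$, hence empty. So $F$
contains the nonempty open subset $B_s\cap Z$ of $Z$. It follows that meager subsets
of $Z$ have meager preimages. Finally, (F2) gives a dense $G_\delta$ set
$C\subseteq a^{-1}(Z)$ on which $a$ is continuous for the new topology.
\end{proof}

\section{Tests for potential Wadge classes.}

A sheet is closed in $Z\times T$, and both projections are open on it. Also, if $f$
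is a continuous open map from a nonempty open subset of one factor into the other,
then its graph contains a sheet with the same direction. To see this, take a nonempty
clopen set $U$ in the domain and a nonempty clopen set $V\subseteq f(U)$, and restrict
$f$ to $U\cap f^{-1}(V)$.

From now on $X$ and $Y$ are Polish spaces, and a {\it rectangle} is the product of a
Borel subset of $X$ and a Borel subset of $Y$.

\begin{defi}\label{system}
A {\rm system} consists of a countable set $I$, a binary relation $\prec$ on $I$, an
element $o\in I$, and, for each $i\in I$, a Borel set $A_i\subseteq X\times Y$ and a
$\sigma$-ideal $\cI_i$ of Borel subsets of $X\times Y$ (possibly improper), such
that:\smallskip

\noindent (S1) $\check A_i\in\cI_i$ for every $i$, and
$X\times Y\notin\cI_o$;\smallskip

\noindent (S2) if $j\prec i$, then every rectangle in $\cI_j$ is in
$\cI_i$;\smallskip

\noindent (S3) there is $j\prec o$ with $A_j\cap A_o=\emptyset$.
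\end{defi}

The proof of the next lemma is modeled on B.~Miller's classical proof of the
${\mathbb G}_0$ dichotomy [Mi], in the form using large sets of finite homomorphisms
found in [Be]. The set $\cE$ is a colored version of the frames of [Le5].

\begin{lem}\label{cantor}
For every system there are continuous maps $a:2^\omega\to X$, $b:2^\omega\to Y$ and a
set $\cE$ of triples $(s,t,i)$, called {\rm edges of color $i$}, where $s$, $t$ are
binary words of equal length and $i\in I$, such that:\smallskip

\noindent (1) $(\emptyset,\emptyset,o)\in\cE$, and if $(s,t,i)\in\cE$ then
$(sw,tw,i)\in\cE$ for all $w\in2^{<\omega}$;\smallskip

\noindent (2) if $(s,t,i)\in\cE$ and $j\prec i$, then $(s',t',j)\in\cE$ for some
$s'\supseteq s$ and $t'\supseteq t$;\smallskip

\noindent (3) if $(s,t,i)\in\cE$ and $\gamma\in2^\omega$, then
$\big(a(s\gamma),b(t\gamma)\big)\in A_i$.
\end{lem}

\begin{proof}
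We define finite sets $\cE_n\subseteq2^n\times2^n\times I$, starting with
$\cE_0:=\{(\emptyset,\emptyset,o)\}$. List all quadruples $(s,t,i,j)$ with $|s|=|t|$
and $j\prec i$, each infinitely often. At stage $n$, take the $n$th quadruple if its
first three terms form a member of $\cE_0\cup\dots\cup\cE_n$. Otherwise take
$(\emptyset,\emptyset,o,j)$ for some $j\prec o$. Pad the two words with zeros to length
$n$, and call the result $(s_n,t_n,i_n,j_n)$. Put
$$\cE_{n+1}:=\{(s\varepsilon,t\varepsilon,i):(s,t,i)\in\cE_n,\ \varepsilon<2\}
\cup\{(s_n0,t_n1,j_n)\}.$$
Then $(s_n,t_n,i_n)\in\cE_n$ for all $n$, and $\cE:=\bigcup_n\cE_n$ satisfies (1)
and (2).

An {\it $n$-configuration} is a point $c=(x_s,y_s)_{s\in2^n}$ of $(X\times Y)^{2^n}$.
We write $c(s,t):=(x_s,y_t)$. Given $N=(N_i)\in\prod_i\cI_i$, we say that $c$
{\it avoids} $N$ if $c(s,t)\notin N_i$ for every $(s,t,i)\in\cE_n$. A Borel set of
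$n$-configurations is {\it large} if every such $N$ is avoided by one of its members.
When a large set is split into countably many Borel pieces, one piece is large, because
the $\cI_i$ are $\sigma$-ideals. By (S1), the set of all $0$-configurations is large.

For a Borel set $S$ of $n$-configurations, let $S^+$ be the set of
$(n+1)$-configurations whose two halves
$(x_{s\varepsilon},y_{s\varepsilon})_{s\in2^n}$, $\varepsilon<2$, both lie in
$S$.\medskip

\noindent{\bf Claim.} {\it If $S$ is large, then so is $S^+$.}\medskip

Suppose that no member of $S^+$ avoids $N$. Let $S'$ be the Borel set of members of
$S$ avoiding $N$, and consider the analytic sets
$$U:=\{x_{s_n}:(x_s,y_s)_s\in S'\},\qquad V:=\{y_{t_n}:(x_s,y_s)_s\in S'\}.$$
Any two members of $S'$ are the halves of a member of $S^+$, which can fail to avoid
$N$ only at the new edge $(s_n0,t_n1,j_n)$. So $U\times V\subseteq N_{j_n}$. By (F3),
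there is a Borel set $U'\supseteq U$ inside the coanalytic set
$\{x:\{x\}\times V\subseteq N_{j_n}\}$. Likewise there is a Borel set $V'\supseteq V$
with $U'\times V'\subseteq N_{j_n}$. By (S2), $U'\times V'\in\cI_{i_n}$. Every
$c\in S'$ has $c(s_n,t_n)\in U'\times V'$. So after adding this rectangle to
$N_{i_n}$, we get a sequence avoided by no member of $S$. This proves the
claim.\medskip

Fix a complete metric $d$ for a finer Polish topology on $X\times Y$, not necessarily
a product topology, in which every $A_i$ is closed. For a set $S$ of configurations,
put $S(s,t):=\{c(s,t):c\in S\}$. Every large set of $n$-configurations has a large
subset $S$ such that
$$S(s,t)\subseteq A_i\quad\mbox{and}\quad\mathrm{diam}_d\,S(s,t)\leq2^{-n}
\qquad\mbox{for all }(s,t,i)\in\cE_n.$$
Indeed, keep only the configurations avoiding $(\check A_i)_i$, split them into
countably many Borel pieces satisfying the diameter condition, and take a large piece.
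By the claim, we can choose such a set $S_n$ for each $n$, with
$S_{n+1}\subseteq S_n^+$.

Let $(s,t,i)\in\cE$ and $\gamma\in2^\omega$, and put $\alpha:=s\gamma$,
$\beta:=t\gamma$. The nonempty sets $S_n(\alpha|n,\beta|n)$, $n\geq|s|$, decrease and
have vanishing diameters. So they converge to a point of $A_i$. For the edge
$(\emptyset,\emptyset,o)$, call this point $(a(\gamma),b(\gamma))$. The diameter bound
makes $a$ and $b$ continuous. For a general edge, $S_n(\alpha|n,\beta|n)$ has the same
first projection as $S_n(\alpha|n,\alpha|n)$ and the same second projection as
$S_n(\beta|n,\beta|n)$. So the limit is $(a(\alpha),b(\beta))$, which proves (3).
\end{proof}

\begin{prop}\label{sheets}
For every system there are perfect zero-dimensional Polish spaces $Z$, $T$, continuous
injections $u:Z\to X$, $v:T\to Y$, and closed sets $K_i\subseteq Z\times T$ such
that:\smallskip

\noindent (a) $K_o\neq\emptyset$, and $K_i\subseteq K_j$ whenever
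$j\prec i$;\smallskip

\noindent (b) every open set meeting $K_i$ contains a sheet included in
$K_i\cap(u\times v)^{-1}(A_i)$.
\end{prop}

\begin{proof}
Take $a$, $b$, $\cE$ from Lemma~\ref{cantor}. Suppose that $a$ is constant on some
$[w]$. By (1), (2) and (S3), there is an edge $(s,t,j)$ with $s,t\supseteq w$ and
$A_j\cap A_o=\emptyset$. By (3), the point
$(a(s\gamma),b(t\gamma))=(a(t\gamma),b(t\gamma))$ is in both $A_j$ and $A_o$, which is
absurd. So $a$ has nowhere dense fibers, and similarly so does $b$. Lemma~\ref{push}
gives spaces $Z_0\subseteq X$ and $T_0\subseteq Y$. Intersecting its two dense
$G_\delta$ sets, we get a dense $G_\delta$ set $C$ such that $a:C\to Z_0$ and
$b:C\to T_0$ are category-preserving.

For an edge $e=(s,t,i)$, the set $P_e:=\{\gamma:s\gamma,t\gamma\in C\}$ is a dense
$G_\delta$ subset of $2^\omega$. The map
$$h_e:P_e\to Z_0\times T_0,\qquad h_e(\gamma):=\big(a(s\gamma),b(t\gamma)\big),$$
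takes its values in $A_i$, and both its coordinates are category-preserving. Let $L_i$
be the closure in $Z_0\times T_0$ of the union of the sets $h_e(P_e)$, for $e$ of color
$i$. Let $O$ be an open set meeting $L_i$. By continuity and (1), $O$ contains
$a(C\cap[s])\times b(C\cap[t])$ for some edge $e=(s,t,i)$. So $O$ contains $h_e(P_e)$.
If $j\prec i$, then by (2) it also contains $h_{e'}(P_{e'})$ for an edge $e'$ of color
$j$. In particular $L_i\subseteq L_j$.

Apply Theorem~\ref{unif} to the coordinates of each $h_e$, obtaining
$Q_e\subseteq P_e$. Then apply Lemma~\ref{open} once, to the topological sum of the
countably many spaces $Q_e$. We get dense $G_\delta$ sets $Z\subseteq Z_0$,
$T\subseteq T_0$ and $Q'_e\subseteq Q_e$ such that the coordinates of $h_e$ are open
maps from $Q'_e$ into $Z$ and $T$, one of them injective. The spaces $Z$ and $T$ are
still perfect and zero-dimensional. By $(*)$, each $h_e(Q'_e)$ contains a sheet of
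$Z\times T$. So the inclusion maps $u$, $v$ and the sets $K_i:=L_i\cap(Z\times T)$ are
as required.
\end{proof}

Let $1\leq\xi<\omega_1$. Put $\Gamma_\xi:=D_\xi(\Sig1)$ if $\xi$ is even, and
$\Gamma_\xi:=\check D_\xi(\Sig1)$ if $\xi$ is odd; thus $\Gamma_1=\Pii1$. By the
definition of the difference classes, a set $A$ is in $\Gamma_\xi$ exactly when there
is an increasing sequence $(U_\eta)_{\eta\leq\xi}$ of open sets, with $U_\xi$ the whole
space, such that
\begin{equation}
w\in A\iff\min\{\eta:w\in U_\eta\}\mbox{ is odd.}\tag{D}
\end{equation}
As in [Le2], fix a tree $\cT_\xi\subseteq\omega^{<\omega}$ with ordinal labels $r(s)$,
as follows. The root has label $\xi$. A node with label $0$ is terminal, and any other
node $s$ has all the successors $sn$, $n\in\omega$. If $r(s)=\theta+1$, then
$r(sn)=\theta$. If $r(s)$ is a limit ordinal, then $(r(sn))_n$ is a strictly increasing
sequence of odd ordinals cofinal in $r(s)$.

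The parity of $r(s)$ changes at each step. So $r(s)$ is even exactly when $|s|$ has the
parity of $\xi$. The next theorem therefore contains both parts of Th\'eor\`eme 2.3 of
[Le2]: in the notation used there, $(B,B')$ is $(B_p,B_i)$ for even $\xi$ and
$(B_i,B_p)$ for odd $\xi$.

\begin{thm}\label{main}
Let $A$ be any Borel subset of $X\times Y$, and let $1\leq\xi<\omega_1$. Then $A$ is
not $\pot(\Gamma_\xi)$ if and only if there are perfect zero-dimensional Polish spaces
$Z$, $T$, continuous injections $u:Z\to X$, $v:T\to Y$, and sheets
$G_s\subseteq Z\times T$, $s\in\cT_\xi$, such that, with
$B:=\bigcup_{r(s)\ \mathrm{even}}G_s$ and
$B':=\bigcup_{r(s)\ \mathrm{odd}}G_s$:\smallskip

\noindent (a) $B\subseteq(u\times v)^{-1}(A)$ and
$B'\subseteq(u\times v)^{-1}(\check A)$;\smallskip

\noindent (b) $\overline B=B\cup B'$;\smallskip

\noindent (c) $G_s=\overline{\bigcup_nG_{sn}}\setminus\bigcup_nG_{sn}$ whenever
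$r(s)>0$.
\end{thm}

\begin{proof}
The first half is the category argument of [Le2]. Suppose that these objects exist and
that (D) holds for finer Polish topologies on $X$ and $Y$. By (F1) and (F2), $u$ and
$v$ are continuous for these topologies on dense $G_\delta$ sets $Z'$ and $T'$. The set
$G'_s:=G_s\cap(Z'\times T')$ is dense in $G_s$, since both projections are open on
$G_s$. For $w\in Z'\times T'$, put
$$\rho(w):=\min\{\eta:(u\times v)(w)\in U_\eta\}\leq\xi.$$
We show by induction on $r(s)$ that $\rho>r(s)$ on $G'_s$. At the root this is a
contradiction. Let $w\in G'_s$. If $r(s)>0$, then by (c) every neighborhood of $w$
meets infinitely many of the closed sets $G_{sn}$, hence infinitely many $G'_{sn}$.
Since $\{\rho\leq\rho(w)\}$ is open in $Z'\times T'$, we get $\rho(w)>r(sn)$ for
infinitely many $n$. So $\rho(w)\geq r(s)$, and this also holds if $r(s)=0$. By (a) and
(D), $\rho(w)$ and $r(s)$ have opposite parities. Hence $\rho(w)>r(s)$.\bigskip

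Conversely, suppose that $A$ is not $\pot(\Gamma_\xi)$. For $\eta\leq\xi$, put
$A_\eta:=A$ if $\eta$ is even and $A_\eta:=\check A$ if $\eta$ is odd. By recursion,
let $\cI_\eta$ consist of the Borel sets $N$ such that $N\cap A_\eta$ is covered by a
countable, possibly empty, family of rectangles from $\bigcup_{\theta<\eta}\cI_\theta$.
We claim that this is a system, with $I=\xi+1$, the relation $<$, and $o=\xi$. The only
condition that is not immediate is $X\times Y\notin\cI_\xi$.

Suppose that $X\times Y\in\cI_\xi$. Closing off in $\omega$ steps, we find a countable
family $\cR$ of rectangles, containing $X\times Y$, with the following property: for
$\eta\leq\xi$ and $R\in\cR\cap\cI_\eta$, the set $R\cap A_\eta$ is covered by members
of $\cR\cap\bigcup_{\theta<\eta}\cI_\theta$. Make the sides of all these rectangles
clopen by (F1), and put $U_\eta:=\bigcup(\cR\cap\cI_\eta)$. These open sets increase,
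$U_\xi=X\times Y$, and $U_\eta\cap A_\eta\subseteq\bigcup_{\theta<\eta}U_\theta$. So a
point that first appears in $U_\eta$ lies outside $A_\eta$. This is (D), contrary to
our assumption on $A$.

Take $Z$, $T$, $u$, $v$ and $(K_\eta)_{\eta\leq\xi}$ from Proposition~\ref{sheets}, and
fix a compatible metric on $Z\times T$. As in [Le2], we place the sheets in shrinking
balls. By induction on $|s|$, we choose open sets $O_s$ meeting $K_{r(s)}$, starting
with $O_\emptyset:=Z\times T$. Given $O_s$, the proposition provides a sheet
$$G_s\subseteq O_s\cap K_{r(s)}\cap(u\times v)^{-1}(A_{r(s)}).$$
If $r(s)>0$, let $(w_n)$ list a dense subset of $G_s$, each point infinitely often. Let
$O_{sn}$ be the intersection of $O_s$ with the open ball of center $w_n$ and radius
$2^{-n}$. It meets $K_{r(sn)}$, since $w_n\in K_{r(s)}\subseteq K_{r(sn)}$.

Condition (a) holds by construction. Since $G_s$ is closed, the choice of the balls
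gives, for any nonempty closed sets $F_n\subseteq O_{sn}$,
$$\overline{\bigcup_nF_n}=G_s\cup\bigcup_nF_n.$$
Taking $F_n=G_{sn}$ proves (c), because $G_s\cap G_{sn}=\emptyset$ by (a). Now put
$H_s:=\bigcup_{t\supseteq s}G_t\subseteq O_s$. Taking $F_n=H_{sn}$ shows, by induction
on $r(s)$, that $H_s$ is the closure of $\bigcup\{G_t:t\supseteq s,\ r(t)=0\}$. So
$B\cup B'=H_\emptyset$ is the closure of a subset of $B$, which proves (b).
\end{proof}

A system with two colors gives the test for $G_\delta$ sets. The last step of the proof
is the usual Cantor scheme for Hurewicz's theorem, carried out with a parameter.

\begin{thm}[{[Le2], Th\'eor\`eme 2.11}]\label{gdelta}
Let $A\subseteq X\times Y$ be Borel with countable vertical sections. Then $A$ is not
$\pot(\Pii2)$ if and only if there are perfect zero-dimensional Polish spaces $Z$, $T$,
continuous injections $u:Z\to X$, $v:T\to Y$, dense open sets $D_n\subseteq Z$, and
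continuous open maps $f_n:D_n\to T$ with the following property. For every
$x\in\bigcap_nD_n$, the set $E_x:=\{f_n(x):n\in\omega\}$ has no isolated point,
$\overline{E_x}\setminus E_x$ is homeomorphic to $\omega^\omega$, and
$E_x=\overline{E_x}\cap\big((u\times v)^{-1}(A)\big)_x$.
\end{thm}

\begin{proof}
Again the first half is as in [Le2]. Suppose that these objects exist and that $A$ is
$G_\delta$ for finer Polish topologies. Then $v$ is continuous for the new topology on
a dense $G_\delta$ set $T'$. Choose $x$ in the comeager set $\bigcap_nf_n^{-1}(T')$.
The set $E_x=\overline{E_x}\cap T'\cap v^{-1}(A_{u(x)})$ is a nonempty countable
$G_\delta$ set without isolated points. This contradicts Baire's theorem.\bigskip

Conversely, suppose that $A$ is not $\pot(\Pii2)$. By (F4) and (F1), after refining the
topology of $X$ we may assume that $A$ is a countable union of closed graphs of partial
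maps. Put $A_0:=A$ and $A_1:=\check A$. Call a rectangle $R$ {\it tame} if $A\cap R$ is
$\pot(\Pii2)$. For $i<2$, let $\cI_i$ consist of the Borel sets $N$ such that
$N\cap A_i$ is covered by countably many tame rectangles.

Every rectangle $R\in\cI_i$ is tame. Indeed, let $R\cap A_i\subseteq O:=\bigcup_nR_n$,
with each $R_n$ tame. Refine the topologies so that $R$ and the $R_n$ are clopen and
the sets $A\cap R_n$ are $G_\delta$. Then $A\cap O=O\setminus\bigcup_n(R_n\setminus A)$
is $G_\delta$. So is $A\cap R$, which equals $R\cap A\cap O$ if $i=0$, and
$(R\cap A\cap O)\cup(R\setminus O)$ if $i=1$.

Thus the two ideals contain the same rectangles, and $X\times Y$ is not among them. We
have a system with $0\prec1$, $1\prec0$ and $o=0$. Proposition~\ref{sheets} gives
spaces $Z_1$, $T$, injections $u$, $v$, and a nonempty closed set $K:=K_0=K_1$. Write
$A':=(u\times v)^{-1}(A)=\bigcup_kH_k$, where each $H_k$ is closed and has at most one
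point in each vertical section.\smallskip

\noindent $(\dagger)$ {\it If $O$ is open and meets $K$, and $F\subseteq A'$ is closed,
then $(O\setminus F)\cap K\cap A'$ contains a sheet directed from $Z_1$ to
$T$.}\smallskip

Indeed, $O$ contains a sheet included in $K\setminus A'$. So $O\setminus F$ meets $K$,
and contains a sheet $G\subseteq K\cap A'$. By Baire's theorem, some nonempty
relatively open subset of $G$ lies in a single $H_k$. On this subset both projections
are open and the first is injective, so $(*)$ gives $(\dagger)$.

Fix a complete metric on $T$. A {\it cell} with {\it base} $U$ is a triple $(U,V,g)$,
where $U\subseteq Z_1$ and $V\subseteq T$ are nonempty and clopen, and $g:U\to V$ is a
continuous open map with graph in $K\cap A'$. An {\it $m$-splitting} of this cell is a
pair of cells $(U',V_0,g|U')$, $(U',V_1,g')$ such that $U'\subseteq U$, the sets $V_0$,
$V_1$ are disjoint subsets of $V$ of diameter at most $2^{-m}$, and $U'\times V_1$
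misses $H_0\cup\dots\cup H_m$.

Every nonempty open $W\subseteq U$ contains the base of an $m$-splitting. To see this,
apply $(\dagger)$ to $O=W\times V$ and $F=\mathrm{Gr}(g)\cup H_0\cup\dots\cup H_m$.
This gives a map $g'$; pick $x$ in its domain. Since $(x,g'(x))\notin F$, it suffices
to take small clopen neighborhoods $V_0$ of $g(x)$ and $V_1$ of $g'(x)$, and then to
restrict both maps to a small clopen neighborhood $U'$ of $x$.

We define families $\cC_s$ of cells, for $s\in2^{<\omega}$. By $(\dagger)$ there is a
cell of the form $(Z,T,g)$. Let it be the only member of $\cC_\emptyset$, and restrict
$u$ to $Z$. For each cell in $\cC_s$, choose a maximal family of $|s|$-splittings with
pairwise disjoint bases. Put their first cells in $\cC_{s0}$ and their second cells in
$\cC_{s1}$. The bases of the cells in $\cC_s$ are pairwise disjoint, and their union
$D_s$ is open and dense in $Z$. The maps of these cells glue to a continuous open map
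$f_s:D_s\to T$.

Let $x\in\bigcap_sD_s$, and let $V_s$ be the second term of the cell of $\cC_s$ whose
base contains $x$. The Cantor scheme $(V_s)$ defines an embedding
$\varphi:2^\omega\to T$. We have $\varphi(s0^\infty)=f_s(x)\in A'_x$. If $\alpha$ has
infinitely many ones, then $(x,\varphi(\alpha))$ lies in no $H_k$, so
$\varphi(\alpha)\notin A'_x$. Thus $E_x=\{f_s(x):s\in2^{<\omega}\}$ is the image of the
set of eventually zero sequences, $\overline{E_x}=\varphi(2^\omega)$, and
$E_x=\overline{E_x}\cap A'_x$. The set of eventually zero sequences has no isolated
point, and its complement is homeomorphic to $\omega^\omega$. It remains to index the
pairs $(D_s,f_s)$ by $\omega$.
\end{proof}

\section{References.}

\noindent [Be]\ \ A. Bernshteyn, unpublished note on a short proof of the
Kechris--Solecki--Todor\v cevi\'c dichotomy

\noindent [K]\ \ A. S. Kechris, {\it Classical descriptive set theory,}
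Springer-Verlag, 1995

\noindent [KST]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, {\it Borel
chromatic numbers,} Adv. Math. 141 (1999), 1--44

\noindent [Le1]\ \ D. Lecomte, {\it Classes de Wadge potentielles et th\'eor\`emes
d'uniformisation partielle,} Fund. Math. 143 (1993), 231--258

\noindent [Le2]\ \ D. Lecomte, {\it Uniformisations partielles et crit\`eres \`a la
Hurewicz dans le plan,} Trans. Amer. Math. Soc. 347 (1995), 4433--4460,
arXiv:0710.0131

\noindent [Le3]\ \ D. Lecomte, {\it Tests \`a la Hurewicz dans le plan,} Fund. Math.
156 (1998), 131--165

\noindent [Le4]\ \ D. Lecomte, {\it On minimal non-potentially closed subsets of the
plane,} Topology Appl. 154 (2007), 241--262

\noindent [Le5]\ \ D. Lecomte, {\it Potential Wadge classes,} Mem. Amer. Math. Soc.
221 (2013), arXiv:1002.1455

\noindent [Le-Z]\ \ D. Lecomte and R. Zamora, {\it Injective tests of low complexity
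in the plane,} arXiv:1507.05015

\noindent [Me-T]\ \ J. Melleray and T. Tsankov, {\it Generic representations of
abelian groups and extreme amenability,} Israel J. Math. 198 (2013), 129--167

\noindent [Mi]\ \ B. D. Miller, {\it The graph-theoretic approach to descriptive set
theory,} Bull. Symbolic Logic 18 (2012), 554--575

\end{document}
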